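\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ESF}{\operatorname{ESF}}

\begin{document}

\title[Ewens-random generation and fixed points]{Ewens-random generation and fixed points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eberhard showed that $t\geq 2$ independent permutations from the Ewens distribution on $S_n$ with parameter $\alpha$ generate $A_n$ or $S_n$ with probability $e^{-n(\alpha/n)^t}+O(1/\log n)$, uniformly in $\alpha$. We give a short proof, which also improves the error term to a negative power of $n$. The idea is to condition on the largest orbit. What remains is a smaller copy of the same model, so a single estimate for common fixed points supplies the main term and controls the small orbits as well.
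\end{abstract}

\maketitle

\section{Introduction}

Let $C(\sigma)$ denote the number of cycles of a permutation $\sigma$. For $\alpha>0$, the Ewens distribution $\ESF(\alpha,n)$ assigns to $\sigma\in S_n$ the probability
\begin{equation}\label{ewens}
  \frac{\alpha^{C(\sigma)}}{\alpha(\alpha+1)\cdots(\alpha+n-1)}.
\end{equation}
The limit as $\alpha\to0$, denoted $\ESF(0,n)$, is the law of a random $n$-cycle. These distributions originate in population genetics~\cite{ewens}.

In the uniform case $\alpha=1$, a theorem of Dixon~\cite{dixon} says that two random permutations generate $A_n$ or $S_n$ with probability tending to $1$. Eberhard~\cite[Theorem~1.1]{eberhard} found the corresponding statement for every $\alpha$: it is the following theorem, with $O(1/\log n)$ as the error term. Our aim is to prove it as simply as we can.

\begin{theorem}\label{main}
Let $t\geq2$ be fixed, and let $\pi_1,\dots,\pi_t$ be independent with distribution $\ESF(\alpha,n)$. Then, uniformly for $\alpha\geq0$ and $n\geq2$,
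\[
  P(\langle\pi_1,\dots,\pi_t\rangle\geq A_n)
  = e^{-n(\alpha/n)^t}+O\bigl(n^{-1/(4t)}\log^2 n\bigr).
\]
\end{theorem}

So the threshold for generation by $t$ permutations lies at $\alpha\asymp n^{1-1/t}$, where common fixed points start to appear.

Most of the work in~\cite{eberhard} concerns transitivity. The expected numbers of invariant $k$-sets and of orbits of size $k$ are estimated for all $k\leq n/2$, in several ranges of $k$ and $\alpha$ (Lemmas~3.2 and~3.3 there). Fixed points are then treated by factorial moments and Bonferroni's inequalities in one range and by the second moment method in another (Lemma~3.4). Later work of Eberhard and Garzoni~\cite{EG1,EG2}, on pairs of permutations with prescribed cycle types, also proceeds by counting orbits and computing moments.

We avoid these computations. One crude bound excludes all maximal subgroups of large index, transitive or not. After this, the only way to fail is to have an orbit which misses a small nonempty set $X$. Given that orbit, the restrictions of the generators to $X$ are again independent Ewens permutations, with the same $\alpha$ but a much smaller degree. Unless $\alpha$ is small, which is an easy case, this degree puts them far beyond the threshold for having a common fixed point. Thus fixed points are the only thing we need to estimate with any care, and for them there is a simple recurrence.

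Some ingredients are borrowed. The union bound over subgroups goes back to Dixon~\cite{dixon} and Babai~\cite{babai}. Transferring it from the uniform distribution by bounding the number of cycles is Eberhard's idea, applied to transitive subgroups in~\cite[Theorem~2.2]{eberhard}. He also uses the factorization of the weight $\alpha^{C(\sigma)}$ over an invariant set, and the fact that in degree much less than $\alpha$ a given point is likely to be fixed~\cite[Lemmas~3.1 and~3.3(a)]{eberhard}. Our recurrence is in the spirit of the coupling approach to Poisson approximation~\cite{BHJ}.

The only results we use without proof are two facts about primitive groups.

\begin{theorem}[Bochert; Pyber--Shalev]\label{primitive}\leavevmode
\begin{enumerate}[label=\upshape(\alph*)]
  \item A primitive subgroup of $S_n$ not containing $A_n$ has index at least $\lceil n/2\rceil!$.
  \item The primitive subgroups of $S_n$ form at most $n^{O(\log n)}$ conjugacy classes.
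\end{enumerate}
\end{theorem}

Part~(a) is classical and elementary (see~\cite[Theorem~3.3B]{DM}). Part~(b) is from~\cite{PS}, where the bound is $n^{O(\mu(n))}$, with $\mu(n)\leq\log_2 n$ the largest exponent in the prime factorization of $n$. It depends on the classification of finite simple groups. The proof in~\cite{eberhard} depends on the classification in the same way: it quotes an estimate of Babai~\cite{babai} which rests on a count of this kind.

\subsection{Notation}

Put $\Omega=\{1,\dots,n\}$ and $G=\langle\pi_1,\dots,\pi_t\rangle$. Probability and expectation for independent $\ESF(\alpha,n)$ generators are written $P_\alpha$ and $E_\alpha$. Implied constants depend on $t$ alone, so by continuity we may assume $\alpha>0$. We set
\[
  \delta=\frac1{4t},\qquad K=(\alpha+1)n^{\delta}.
\]

We construct each generator by the Chinese restaurant process of Dubins and Pitman (see~\cite[Chapter~3]{pitman}). Start with the empty permutation. For $m=0,\dots,n-1$ in turn, independently of the earlier steps, either add $m+1$ as a new fixed point, with probability $\alpha/(\alpha+m)$, or insert it into an existing cycle immediately after one of $1,\dots,m$, with probability $1/(\alpha+m)$ for each. Every $\sigma\in S_n$ arises from exactly one sequence of choices, $C(\sigma)$ of which are of the first kind, so the result has distribution~\eqref{ewens}. In particular, for $n\geq2$,
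\begin{equation}\label{mean}
  E_\alpha(C(\pi_i))=\sum_{m=0}^{n-1}\frac{\alpha}{\alpha+m}=O((\alpha+1)\log n).
\end{equation}

\section{Subgroups of large index}

We first show that if $G$ does not contain $A_n$ then it is likely to be intransitive, with one very large orbit.

\begin{lemma}\label{large-orbit}
Assume $K\leq n/4$. With probability $1-O(n^{-\delta}\log^2n)$, either $G\geq A_n$ or $G$ has an orbit $\Omega\setminus X$ with $1\leq|X|<K$.
\end{lemma}

\begin{proof}
Let $B$ be the event that $G$ is contained in one of the following subgroups:
\begin{enumerate}[label=(\roman*)]
  \item the stabilizer of a set of size $k$, where $K\leq k\leq n/2$;
  \item the stabilizer of a partition of $\Omega$ into $r\geq2$ blocks of size $s\geq2$;
  \item a primitive group not containing $A_n$.
\end{enumerate}
Suppose $B$ does not occur. If $G$ is transitive then $G\geq A_n$. Otherwise, note that no union of orbits has size in $[K,n-K]$. If every orbit had size less than $K$, then by adding orbits one at a time we would get a union of size in $[K,2K)$, which is impossible. So some orbit has size at least $K$, and hence greater than $n-K$. It is therefore enough to bound $P_\alpha(B)$.

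Each listed subgroup has index at least $2^K$. In~(i) the index is $\binom nk\geq2^k$. In~(ii) it is the number of such partitions, which is at least $r!^{s-1}\geq2^{(r-1)(s-1)}\geq2^{n/4}$: arrange $\Omega$ in an $r\times s$ array, permute each column except the first, and take the rows. In~(iii) it is at least $2^{n/4}$ by Theorem~\ref{primitive}(a). A subgroup of index $I$ has at most $I$ conjugates, so $t$ uniform permutations lie in a common conjugate with probability at most $I^{1-t}\leq 1/I$. There are at most $2n$ conjugacy classes of types~(i) and~(ii), so Theorem~\ref{primitive}(b) gives
\[
  P_1(B)\leq n^{O(\log n)}2^{-K}.
\]

Since $\alpha\leq n$, the probability~\eqref{ewens} is at most $\alpha^{C(\sigma)-1}/(n-1)!\leq n^{C(\sigma)}/n!$. Thus $P_\alpha$ has density at most $n^{Z}$ with respect to $P_1$, where $Z=C(\pi_1)+\dots+C(\pi_t)$, and so
\[
  P_\alpha(B)\leq P_\alpha\bigl(n^Z>2^{K/2}\bigr)+2^{K/2}P_1(B).
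\]
The first term is $O(n^{-\delta}\log^2n)$, by~\eqref{mean} and Markov's inequality for $Z$. The second is $O(1/n)$, because $K\geq n^\delta$.
\end{proof}

\section{Intransitive subgroups}

Let $p_n$ be the probability that $t$ independent $\ESF(\alpha,n)$ permutations have no common fixed point. The following estimate holds in every degree.

\begin{lemma}\label{fixed}
Let $n\geq1$ and $q=(\alpha/(\alpha+n-1))^t$. Then
\[
  0\leq p_n-(1-q)^n\leq\frac{t}{\alpha+n-1}.
\]
\end{lemma}

\begin{proof}
Put $\epsilon=t/(\alpha+n-1)$. Let $G'\leq S_{n-1}$ be the group generated by the $t$ permutations just before the point $n$ is added. For $0\leq m\leq n$ let $f_m$ be the probability that $G$ fixes none of $1,\dots,m$, and for $m<n$ define $f'_m$ in the same way using $G'$.

Let $m<n$. A point moved by $G'$ is still moved by $G$. If $G'$ fixes one of $1,\dots,m$ but $G$ does not, then in at least one generator $n$ was inserted immediately after the least fixed point of $G'$. Hence
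\[
  0\leq f_m-f'_m\leq\epsilon.
\]
Next, $f_m-f_{m+1}$ is the probability that $G$ fixes $m+1$ but none of $1,\dots,m$. By conjugation invariance we may replace $m+1$ here by $n$. The point $n$ is fixed with probability $q$, independently of $G'$, and when it is fixed $G$ acts on the other points as $G'$ does. Thus $f_m-f_{m+1}=qf'_m$. In terms of $d_m=f_m-(1-q)^m$ this reads
\[
  d_{m+1}=(1-q)d_m+q(f_m-f'_m).
\]
Since $d_0=0$, induction gives $0\leq d_m\leq\epsilon$ for all $m\leq n$. Finally, $f_n=p_n$.
\end{proof}

\begin{corollary}\label{fixed-cor}
We have
\begin{enumerate}[label=\upshape(\alph*)]
  \item $p_n\leq(2t/\alpha)(1+n/\alpha)^{t-1}$ for $n\geq1$;
  \item $p_n=e^{-n(\alpha/n)^t}+O(n^{-1/t}\log^2n)$ for $n\geq2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The binomial probability $nq(1-q)^{n-1}$ is at most $1$, so
\[
  (1-q)^n\leq\frac{q^{-1}-1}{n}\leq\frac{(1+n/\alpha)^t-1}{n}\leq\frac t\alpha(1+n/\alpha)^{t-1}.
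\]
With Lemma~\ref{fixed} this gives~(a).

For~(b) we may assume $n$ is large, and it suffices to compare $(1-q)^n$ with $e^{-\lambda}$, where $\lambda=n(\alpha/n)^t$. If $\lambda\leq\log n$ then $\alpha/n\leq n^{-1/t}\log n$, and from $nq=\lambda(1+(\alpha-1)/n)^{-t}$ we get
\[
  n\log(1-q)=-nq+O(nq^2)=-\lambda+O(n^{-1/t}\log^2n),
\]
as required. In particular $(1-q)^n$ and $e^{-\lambda}$ are both $O(1/n)$ when $\lambda=\log n$. They decrease with $\alpha$, so they remain $O(1/n)$ when $\lambda>\log n$.
\end{proof}

We now apply the bound~(a) outside the large orbit.

\begin{theorem}\label{obstruction}
Let $F$ be the event that $G$ has no fixed point and does not contain $A_n$. Then $P_\alpha(F)=O(n^{-\delta}\log^2n)$.
\end{theorem}

\begin{proof}
We may assume $n$ is large. Let $T_X$ be the event that $\Omega\setminus X$ is an orbit of $G$. This event says that each $\pi_i$ preserves $X$ and that the restrictions to $\Omega\setminus X$ generate a transitive group. It imposes no condition on the restrictions to $X$. Since
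\[
  \alpha^{C(\pi_i)}=\alpha^{C(\pi_i|_X)}\,\alpha^{C(\pi_i|_{\Omega\setminus X})},
\]
the permutations $\pi_1|_X,\dots,\pi_t|_X$ are, conditionally on $T_X$, independent with distribution $\ESF(\alpha,|X|)$. Thus if $K\leq n/4$ then Lemma~\ref{large-orbit} gives
\begin{equation}\label{key}
  P_\alpha(F)\leq\sum_{1\leq|X|<K}P_\alpha(T_X)\,p_{|X|}+O(n^{-\delta}\log^2n).
\end{equation}

Suppose $\alpha\geq n^{1/4}$. For $1\leq k\leq4K$ we have $k/\alpha\leq8n^\delta$, so by Corollary~\ref{fixed-cor}(a)
\[
  p_k=O\bigl(n^{(t-1)\delta-1/4}\bigr)=O(n^{-\delta}).
\]
If $n\leq4K$ we are done, as $P_\alpha(F)\leq p_n$. Otherwise~\eqref{key} applies. The events $T_X$ in the sum are disjoint, since at most one orbit has more than $n/2$ points, so the sum is $O(n^{-\delta})$.

Suppose instead $\alpha<n^{1/4}$. Then $K\leq2n^{3/8}$, so again~\eqref{key} applies. If $\pi_i$ preserves the set of the last $k<K$ points, then each of these points either started a new cycle or was inserted after another of them. This has probability at most $((\alpha+k)/(n-k))^k\leq(4K/n)^k$, and by symmetry the same bound holds for every $k$-set. Using only $\pi_1$ and $\pi_2$, we see that the sum in~\eqref{key} is at most
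\[
  \sum_{k\geq1}n^k(4K/n)^{2k}\leq\sum_{k\geq1}\bigl(64n^{-1/4}\bigr)^k=O(n^{-1/4}).\qedhere
\]
\end{proof}

For $n\geq3$ the group $A_n$ has no fixed point, so $P_\alpha(G\geq A_n)=p_n-P_\alpha(F)$. Theorem~\ref{main} now follows from Corollary~\ref{fixed-cor}(b) and Theorem~\ref{obstruction}.

\begin{thebibliography}{BHJ92}

\bibitem[Bab89]{babai}
L\'aszl\'o Babai.
\newblock The probability of generating the symmetric group.
\newblock {\em J. Combin. Theory Ser. A}, 52(1):148--153, 1989.

\bibitem[BHJ92]{BHJ}
A.~D. Barbour, Lars Holst, and Svante Janson.
\newblock {\em Poisson Approximation}.
\newblock Oxford University Press, 1992.

\bibitem[Dix69]{dixon}
John~D. Dixon.
\newblock The probability of generating the symmetric group.
\newblock {\em Math. Z.}, 110:199--205, 1969.

\bibitem[DM96]{DM}
John~D. Dixon and Brian Mortimer.
\newblock {\em Permutation Groups}, volume 163 of {\em Graduate Texts in Mathematics}.
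\newblock Springer, 1996.

\bibitem[Ebe18]{eberhard}
Sean Eberhard.
\newblock Random generation under the {E}wens distribution.
\newblock arXiv:1808.08892, 2018.

\bibitem[EG21]{EG1}
Sean Eberhard and Daniele Garzoni.
\newblock Random generation with cycle type restrictions.
\newblock {\em Algebr. Comb.}, 4(1):1--25, 2021.

\bibitem[EG22]{EG2}
Sean Eberhard and Daniele Garzoni.
\newblock Probability of generation by random permutations of given cycle type.
\newblock arXiv:2205.07573, 2022.

\bibitem[Ewe72]{ewens}
Warren~J. Ewens.
\newblock The sampling theory of selectively neutral alleles.
\newblock {\em Theoret. Population Biology}, 3:87--112, 1972.

\bibitem[Pit06]{pitman}
Jim Pitman.
\newblock {\em Combinatorial Stochastic Processes}, volume 1875 of {\em Lecture Notes in Mathematics}.
\newblock Springer, 2006.

\bibitem[PS97]{PS}
L\'aszl\'o Pyber and Aner Shalev.
\newblock Asymptotic results for primitive permutation groups.
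\newblock {\em J. Algebra}, 188(1):103--124, 1997.

\end{thebibliography}

\end{document}
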